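\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Map}{\textup{Map}}
\newcommand{\pr}{\textup{pr}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ra}{\longrightarrow}
\newcommand{\sma}{\wedge}
\newcommand{\mc}{\mathcal}
\newcommand{\hL}{\widehat L}

\title{Assembly and the $K$-theory of higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic $K$-theory, assembly, norm map, Morava $K$-theory, free loop space}

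\begin{document}

\begin{abstract}
We study the assembly map for $K(R[G])$, where $R$ is any ring spectrum and $G$ is a topological group with finitely many nonzero homotopy groups. For finite $G$, Malkiewich showed that the norm factors through assembly, which therefore splits $K(n)$-locally. We prove that assembly is injective on $K(n)$-homology for $n\geq 2$ as soon as $\pi_1G$ is torsion, and that for every $\pi$-finite group the norm factors through assembly over Morava $E$-theory. We also show that these results are sharp. Injectivity fails for the circle and many other groups, and among $\pi$-finite groups only the discrete ones have a splitting over the sphere at all primes and heights.
\end{abstract}

\maketitle
\parskip 0ex
\tableofcontents
\parskip 2ex

\section{Introduction.}

The $K$-theory of a group ring is usually approached through the \emph{assembly map}
\[ \alpha\colon BG_+\sma K(R)\ra K(R[G]), \]
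whose source is a homology theory. This map is defined for every ring spectrum $R$ and every topological group $G$. Groups that are not discrete are essential in geometric topology. If $R=\Sph$ and $G\simeq\Omega X$, the target is Waldhausen's $A(X)$ and the cofiber is the PL Whitehead spectrum of $X$.

Fix a prime $p$. For finite $G$, Malkiewich proved that $\alpha$, followed by the Cartan and coassembly maps, is the norm $K(R)_{hG}\to K(R)^{hG}$ \cite[Thm 1.2]{Mal}. The norm is a $K(n)$-local equivalence, so $\alpha$ is split injective after $K(n)$-localization \cite[Cor 1.3]{Mal}. Now call $G$ \emph{truncated} if it has finitely many nonzero homotopy groups, and \emph{$\pi$-finite} if in addition these groups are finite. Hopkins and Lurie showed that the $K(n)$-local norm exists, and is an equivalence, for every $\pi$-finite group \cite{HL}. This suggests the following.

\begin{question}\label{q}
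For which topological groups is $\alpha$ injective, or split injective, at height $n$ for every $R$? In particular, does the norm factor through assembly when $G$ is $\pi$-finite?
\end{question}

The strongest earlier results for higher groups bound the height of $R$. Suppose $R$ is $L_{n-1}^f$-local. Then $\alpha$ is a $T(n)$-local equivalence for finite $p$-groups, by Clausen, Mathew, Naumann and Noel \cite{CMNN}, and for $\pi$-finite $p$-groups, by Ben-Moshe, Carmeli, Schlank and Yanovski \cite{BCSY}. This hypothesis excludes the sphere, and therefore $A$-theory. For arbitrary $R$ and $n\geq2$, Land, Mathew, Meier and Tamme \cite{LMMT} reduce the $T(n)$-local $K$-theory of discrete groups to that of cyclic subgroups, using work of L\"uck, Reich, Rognes and Varisco \cite{LRRV}. Neither approach covers a higher group with arbitrary coefficients. The method of \cite{Mal} does not apply either, since a group such as $K(\Z/p,1)$ is not finitely dominated and has no Cartan map.

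Our main theorem places no condition on $R$. We write $E$ for Morava $E$-theory of height $n$, and $\hL$ for $K(n)$-localization.

\begin{thm}\label{main}
Let $G$ be a truncated topological group such that $\pi_1G$ is torsion, and let $R$ be any ring spectrum. Assume that $n\geq2$, or that $n=1$ and $\pi_0G$ is finite.
\begin{enumerate}
\item The assembly map is injective on $K(n)$-homology.
\item If $G$ is $\pi$-finite, then $\hL(E\sma\alpha)$ is split injective. Equivalently, the norm of $\hL(E\sma K(R))$ with trivial $G$-action factors through assembly.
\item If $G$ is $\pi$-finite, there is a map $\rho\colon\hL K(R[G])\to\hL(BG_+\sma K(R))$ with $\rho\circ\hL\alpha\simeq p^a$, where $a$ depends only on $G$, $p$ and $n$.
\end{enumerate}
\end{thm}

The idea of the proof is as follows. Trace methods convert $\alpha$ into the inclusion of the constant loops in the free loop space of $BG$. Evaluation at one point of the circle is a retraction, but it is not invariant under rotation, and we cannot average it over the circle. However, under our hypotheses a loop of $p$-power order extends over $BC_{p^j}$ for large $j$, in a way that is unique modulo $p$. In Morava $E$-theory it is possible to average over $BC_{p^j}$, and this gives an invariant retraction. The cyclotomic Frobenius is then dealt with by a pushout square.

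The hypothesis on $\pi_1G$ cannot be dropped. In two natural classes of groups we obtain a complete answer to the injectivity question.

\begin{thm}\label{hypothesis}
Let $n\geq1$.
\begin{enumerate}
\item Suppose $G$ is truncated, $\pi_0G$ is finite and $\pi_1G$ is finitely generated. Then $\alpha$ is injective on $K(n)$-homology for every $R$ if and only if $\pi_1G$ is finite.
\item Suppose $G$ is a compact Lie group. Then $\alpha$ is injective on $K(n)$-homology for every $R$ if and only if $G$ is finite.
\end{enumerate}
When injectivity fails, it fails for $R=\Sph$ if $n\geq2$, and for $R=\Q$ if $n=1$.
\end{thm}

One would most like to remove $E$ and $p^a$ from Theorem \ref{main}, and so extend the splitting of \cite{Mal} verbatim to $\pi$-finite groups. We show that this is false, and that it fails for every higher group that is not $p$-locally discrete.

\begin{thm}\label{conclusion}
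Let $G$ be $\pi$-finite. If $\pi_iG$ has order prime to $p$ for all $i\geq1$, then $\hL\alpha$ is split injective for all $R$ and all $n\geq1$. Otherwise, let $d\geq1$ be the largest degree in which $p$ divides $|\pi_dG|$. Then
\[ \hL(BG_+\sma A(*))\ra\hL A(BG) \]
is not split injective for any sufficiently large $n$. If $\pi_0G$ is a $p$-group, it is not split injective for any $n>d$.
\end{thm}

The main technical step also computes the cofiber of assembly. Let $\T$ be the circle group, $\mc LX$ the free loop space of $X$, and $L$ the $T(n)$-localization.

\begin{thm}\label{square}
Let $n\geq2$, let $G$ be as in Theorem \ref{main}, and suppose that every element of $\pi_0G$ has $p$-power order. For every $R$ there is a pushout square
\[ \xymatrix{
L\Sigma(THH(R)\sma BG_+)_{h\T}\ar[r]\ar[d] & L(BG_+\sma K(R))\ar[d]^-{\alpha}\\
L\Sigma(THH(R)\sma\mc LBG_+)_{h\T}\ar[r] & LK(R[G]). } \]
\end{thm}

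If $R$ is $L_{n-1}^f$-local the left column vanishes, and we recover the theorem of \cite{BCSY} for trivial actions and $n\geq 2$. For $G=C_p$, the cofiber of assembly in $TC$ was computed in \cite[\S1.4]{HN}. Our construction of the horizontal maps is modelled on the use of $\Z_p$ in \cite{AMMN}, and of the connective image of $J$ in \cite{DR}, as trivial cyclotomic coefficients at heights $0$ and $1$. The description of free loops by maps out of $BC_{p^j}$ is taken from Lurie's treatment of $\pi$-finite spaces \cite{Lur}.

The paper is organized as follows. In \S2 we give examples and state what remains open. In \S3 we translate assembly into a map of free loop spaces, and in \S4 we approximate these by cyclic groups. In \S5 we prove Theorem \ref{square}, and in \S6 we prove Theorem \ref{main}. Theorems \ref{hypothesis} and \ref{conclusion} are proved in \S7 and \S8.

\section{Applications and open questions.}

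Theorem \ref{main} applies to the projective unitary group of Hilbert space, which is a $K(\Z,2)$, while by Theorem \ref{hypothesis} its conclusion fails for $K(\Z,1)$. The conclusion fails for $SU(2)$, but holds for every Postnikov section of $SU(2)$. For $G=K(\Z/p,d)$ with $d\geq1$, the map $\hL\alpha$ splits for all $R$ exactly when $n\leq d$. Those are the heights at which $BG$ is $K(n)$-acyclic \cite{RW}, so the splitting exists only when it is trivial.

By naturality the main theorem also detects classes for spaces that are not truncated.

\begin{cor}
Let $n\geq2$ and let $X$ be a connected space with $\pi_2X$ torsion. If a class in $K(n)_*(X_+\sma A(*))$ remains nonzero when $X$ is replaced by some Postnikov section, then its image in $K(n)_*A(X)$ is nonzero.
\end{cor}

Theorem \ref{square} gives information even for finite groups. The free loop space of $BG$ is then the disjoint union of the spaces $BZ(g)$, where $Z(g)$ is the centralizer of $g$ and $g$ runs over conjugacy classes. The constant loops form the component $g=1$. We obtain the complement of Malkiewich's summand.

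\begin{cor}
If $G$ is a finite $p$-group and $n\geq2$, then for every $R$
\[ LK(R[G])\simeq L(BG_+\sma K(R))\vee\bigvee_{(g)\neq1}L\Sigma(THH(R)\sma BZ(g)_+)_{h\T}. \]
\end{cor}

We do not answer Question \ref{q} for all topological groups. For $n\geq2$ and any $G$, Proposition \ref{bhm} shows that injectivity for $R=\Sph$ forces the map $BG\times B\T\to(\mc LBG)_{h\T}$ to be injective on $K(n)$-homology.

\begin{question}
For an arbitrary topological group, does this last condition imply that $\alpha$ is injective on $K(n)$-homology for every $R$? For a $\pi$-finite group, what is the least exponent $a$ in Theorem \ref{main}?
\end{question}

\section{Trace methods and free loop spaces.}

We work with $\infty$-categories, and ring spectra are associative. We put $X=BG$. From now on $n\geq2$, unless we say otherwise. Recall that a mod $p$ equivalence is a $T(n)$-equivalence, that a $T(n)$-equivalence is a $K(n)$-equivalence, and that bounded above spectra are $T(i)$-acyclic for $i\geq1$.

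\begin{df}
A \emph{cyclotomic spectrum} is a spectrum $Y$ with a $\T$-action and an equivariant map $\varphi\colon Y\to Y^{tC_p}$. We let $TC(Y)$ be the fiber of
\[ \varphi^{h\T}-\textup{can}\colon Y^{h\T}\ra(Y^{tC_p})^{h\T}. \]
\end{df}

For bounded below $Y$ this agrees modulo $p$ with the usual $TC$, to which the Frobenius maps at other primes make no contribution. Colimits of cyclotomic spectra are computed on underlying spectra \cite[\S II.1, \S II.4]{NS}. We use two general theorems.

\begin{thm}[{\cite{LMMT,CMNN}}]\label{purity}
Let $n\geq2$. A map of ring spectra that is both a $T(n-1)$-equivalence and a $T(n)$-equivalence induces an equivalence on $LK$. For connective $R$, the trace $K(R)\to TC(R)$ is a $T(n)$-equivalence.
\end{thm}

\begin{thm}[{\cite[Thm 2.7]{CMM}}]\label{cmm}
On connective cyclotomic spectra, the functor $TC/p$ commutes with all colimits.
\end{thm}

Let $\psi\colon\mc LX\to\mc LX$ be the map that traverses a loop $p$ times. It lifts to an equivariant map $\mc LX\to(\mc LX)^{hC_p}$, which makes $\Sigma^\infty_+\mc LX$ cyclotomic. There is an equivalence of cyclotomic spectra
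\[ THH(R[G])\simeq THH(R)\sma\mc LX_+, \]
natural in the unbased space $X$; see \cite{BHM}, \cite[\S IV.3]{NS} and \cite[\S1.4]{HN}.

Let $\Lambda X\subset\mc LX$ be the union of the components of those loops whose order in $\pi_1X$ is a power of $p$. Both $\Lambda X$ and its complement are preserved by $\T$ and by $\psi$. We write $c\colon X\to\Lambda X$ for the inclusion of constant loops, and we set $\Theta=THH(\tau_{\geq0}R)$.

\begin{prop}\label{translation}
The map $L\alpha$ is equivalent to the map
\[ \alpha_\Lambda\colon LTC(\Theta\sma X_+)\ra LTC(\Theta\sma\Lambda X_+) \]
induced by $c$, followed by the inclusion of a wedge summand.
\end{prop}

\begin{proof}
The map $(\tau_{\geq0}R)[G]\to R[G]$ is a $T(i)$-equivalence for all $i\geq1$. By Theorem \ref{purity}, we may replace $\alpha$ by the assembly map of the functor $X\mapsto TC(\Theta\sma\mc LX_+)$. This is the composite
\[ X_+\sma TC(\Theta)\ra TC(\Theta\sma X_+)\ra TC(\Theta\sma\mc LX_+). \]
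The first map is a mod $p$ equivalence by Theorem \ref{cmm}. The second is induced by the constant loops, and $\Theta\sma\Lambda X_+$ is a cyclotomic summand of $\Theta\sma\mc LX_+$.
\end{proof}

\begin{rmk}\label{localize}
Let $X\to X'$ be the fiberwise $p$-localization of $X$ over $B\pi_1X$. It is an isomorphism on $\pi_1$ and localizes the higher homotopy groups. It induces mod $p$ homology equivalences on the spaces themselves, on their loop spaces, and hence on $\Lambda$. By Theorem \ref{purity} it does not change $L\alpha$. So we may always assume that the higher homotopy groups of $X$ are $p$-local.
\end{rmk}

\section{Approximating free loops by cyclic groups.}

Let $F_j=BC_{p^j}$. The reductions $\Z\to C_{p^{j+1}}\to C_{p^j}$ give homomorphisms $\T=B\Z\to F_{j+1}\to F_j$, so $\T$ acts on each $F_j$ by translation. Put
\[ W_jX=\Map(F_j,X),\qquad W_\infty X=\colim_jW_jX. \]
We get equivariant maps $X=W_0X\to W_1X\to\cdots\to W_\infty X\to\Lambda X$, whose composite is $c$. Let $\mc E(X,\gamma)$ be the fiber of the last map over a loop $\gamma$. It is the colimit over $j$ of the spaces of extensions of $\gamma$ along $\T\to F_j$.

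\begin{lem}\label{lifting}
Let $X\to X'$ be a fibration with fiber $K(A,m)$, where $m\geq2$, and let $\gamma\in\Lambda X$. Each fiber of $\mc E(X,\gamma)\to\mc E(X',\gamma)$ is a $K(A^\gamma[1/p],m-2)$, where $A^\gamma$ denotes the invariants of $\gamma$. In particular each fiber is nonempty.
\end{lem}

\begin{proof}
Represent a point of the target by a map $F_i\to X'$. This makes $A$ a $C_{p^j}$-module for $j\geq i$. The fiber is the colimit over $j$ of the spaces of lifts of $F_j\to X'$ relative to $\T$. Put
\[ H^q=\colim_jH^q(F_j,\T;A). \]
The obstruction to finding a lift lies in $H^{m+1}$. If it vanishes, the fiber has $\pi_k\cong H^{m-k}$.

The map $\T\to F_j$ is a principal circle bundle with fiber $B(p^j\Z)$. The Thom isomorphism gives $H^q(F_j,\T;A)\cong H^{q-2}(C_{p^j};A)$. Passing from $j+1$ to $j$ has degree $p$ on the fibers, so the maps in the colimit are $p$ times inflation. For $q>2$ the group $H^{q-2}(C_{p^j};A)$ is killed by $p^j$, so it dies after $j$ further steps. Thus $H^2=A^\gamma[1/p]$, and $H^q=0$ for $q\neq2$.
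\end{proof}

\begin{df}
A connected space is \emph{admissible} if it has finitely many nonzero homotopy groups and its $\pi_2$ is $p$-primary torsion.
\end{df}

By Remark \ref{localize}, for $n\geq2$ it suffices to prove Theorems \ref{main} and \ref{square} for admissible $X$.

\begin{prop}\label{approx}
If $X$ is admissible, then $W_\infty X\to\Lambda X$ is a mod $p$ homology equivalence. It is an equivalence if all the higher homotopy groups of $X$ are $p$-primary torsion.
\end{prop}

\begin{proof}
For a discrete group $\pi$, the map $W_jB\pi\to\mc LB\pi$ is the inclusion of the components on which $g^{p^j}=1$. So $\mc E(B\pi_1X,\gamma)$ is contractible. Now apply Lemma \ref{lifting} to the Postnikov tower of $X$. A stage with $p$-primary torsion homotopy group does not change $\mc E$, and this includes the stage $m=2$. A stage with $m\geq3$ has fibers $K(A',m-2)$ with $A'$ a $\Z[1/p]$-module, and these are $\F_p$-acyclic. Hence all the fibers $\mc E(X,\gamma)$ are $\F_p$-acyclic, and in the second case they are contractible.
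\end{proof}

Let $M(X)$ be the cofiber of $c\colon\Sigma^\infty_+X\to\Sigma^\infty_+\Lambda X$ in cyclotomic spectra. Let $\mc C$ be the full subcategory of unbased spaces on the objects $F_j$, $j\geq0$.

\begin{cor}\label{kan}
If $X$ is admissible, then $\colim_{B\in\mc C_{/X}}M(B)\to M(X)$ is a mod $p$ equivalence.
\end{cor}

\begin{proof}
The presheaf $\Map(-,X)$ on $\mc C$ is the colimit of the representable presheaves over it. Evaluating at $F_j$ gives $\colim_BW_jB\simeq W_jX$. The case $j=0$ says that $\colim_BB\simeq X$, and the colimit over $j$ says that $\colim_BW_\infty B\simeq W_\infty X$. Apply Proposition \ref{approx} to $X$ and to each $B$.
\end{proof}

\section{A pushout square for assembly.}

In this section we construct a natural map $L\Sigma Y_{h\T}\to LTC(Y)$, and show that it is an equivalence for $Y=\Theta\sma M(X)$.

For a spectrum $Z$ with $\T$-action, let $Z_0$ denote $Z$ with the zero Frobenius. For a cyclotomic spectrum $Y$, let $\Phi Y$ be the fiber of $\varphi$. The equalizer formula for maps of cyclotomic spectra \cite[II.1.5]{NS} shows that $Z\mapsto Z_0$ is left adjoint to $\Phi$. The underlying map of the counit is the projection $\iota\colon\Phi Y\to Y$.

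The circle norm gives a natural map
\[ \nu\colon\Sigma Z_{h\T}\ra(Z_{hC_p})^{h(\T/C_p)}\simeq TC(Z_0), \]
which is a mod $p$ equivalence when $Z$ is bounded below \cite[I.4.3, II.4.3]{NS}. Composing $\nu$ with the counit, we obtain natural maps
\begin{equation}\label{span}
\Sigma Y_{h\T}\overset{\iota}\longleftarrow\Sigma(\Phi Y)_{h\T}\ra TC(Y).
\end{equation}

Let $e=\tau_{\geq0}L\Sph$. This is a connective commutative ring spectrum, and $\Sph\to e$ is a $T(n)$-equivalence. We write $e\sma Y$ for the tensoring of cyclotomic spectra over spectra, so that $\T$ acts trivially on $e$.

\begin{lem}\label{tate}
For every $Y$, the spectrum $(e\sma Y)^{tC_p}$ is $T(n)$-acyclic.
\end{lem}

\begin{proof}
It is a module over $e^{tC_p}$, so it suffices to treat $e^{tC_p}$. By Kuhn's theorem \cite{Kuhn}, $(L\Sph)^{tC_p}$ is $T(n)$-acyclic. The cofiber of $e\to L\Sph$ is bounded above. Its homotopy fixed points are bounded above, and its homotopy orbits are a colimit of bounded above spectra. Both are $T(n)$-acyclic, so its Tate construction is too.
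\end{proof}

Now let $Y$ be connective. By Lemma \ref{tate}, the left-hand map of \eqref{span} for $e\sma Y$ is a $T(n)$-equivalence. The map $Y\to e\sma Y$ is a $T(n)$-equivalence on homotopy orbits. It is also one on $TC$, since $e\sma TC(Y)\to TC(e\sma Y)$ is a mod $p$ equivalence by Theorem \ref{cmm}. Therefore \eqref{span} for $e\sma Y$ defines a natural map
\[ \beta\colon L\Sigma Y_{h\T}\ra LTC(Y). \]

\begin{lem}\label{good}
The class of connective cyclotomic spectra for which $\beta$ is an equivalence is closed under colimits, extensions and mod $p$ equivalences. It contains every $Y$ whose Frobenius is equivariantly null.
\end{lem}

\begin{proof}
The source and target of $\beta$ preserve colimits as functors to $T(n)$-local spectra, by Theorem \ref{cmm}. In particular they preserve cofiber sequences. Both invert mod $p$ equivalences. This proves the first sentence.

If the Frobenius of $Y$ is null, then $e\sma Y\simeq Z_0$ for a connective $Z$. The unit $Z\to\Phi Z_0$ is a section of $\iota$. By the triangle identity, it composes with the right-hand map of \eqref{span} to give $\nu$. So $\beta$ is identified with the equivalence $L\nu$.
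\end{proof}

\begin{prop}\label{pushout}
If $X$ is admissible, the following square is a pushout.
\[ \xymatrix{
L\Sigma(\Theta\sma X_+)_{h\T}\ar[r]^-\beta\ar[d]_-{c} & LTC(\Theta\sma X_+)\ar[d]^-{\alpha_\Lambda}\\
L\Sigma(\Theta\sma\Lambda X_+)_{h\T}\ar[r]^-\beta & LTC(\Theta\sma\Lambda X_+) } \]
\end{prop}

\begin{proof}
We must show that $\beta$ is an equivalence for $\Theta\sma M(X)$. By Corollary \ref{kan} and Lemma \ref{good}, we may assume that $X=BC_{p^j}$.

Let $\Lambda_i\subset\Lambda X$ be the union of the components on which $g^{p^i}=1$. Then $\Lambda_0\simeq X$, $\Lambda_j=\Lambda X$, and $\psi$ carries $\Lambda_i$ into $\Lambda_{i-1}$ for $i\geq1$. This gives a finite filtration of $M(X)$ whose quotients $\Sigma^\infty\Lambda_i/\Lambda_{i-1}$ have null Frobenius. The Frobenius of a smash product factors through the smash product of the two Frobenius maps. So it remains null after smashing with $\Theta$, and Lemma \ref{good} applies.
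\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
Here $\Lambda X=\mc LX$, so $\alpha_\Lambda$ is $L\alpha$. The equivariant map $\Theta\to THH(R)$ is a $T(n)$-equivalence, since it is a colimit of smash powers of $\tau_{\geq0}R\to R$. Now apply Remark \ref{localize} and Proposition \ref{pushout}.
\end{proof}

\section{Proof that assembly is injective.}

We first recall the Adams operations. Write $E^0(B\T)=\pi_0E[[x]]$. For $k\geq1$, the integer $\ell=1+p^k$ is a central element of the Morava stabilizer group, and gives a ring automorphism $\Psi$ of $E$. This automorphism is the identity on $\pi_0E$. If $A$ is the circle or a finite abelian $p$-group, then $\Psi$ acts on $E^0(BA)$ as the $\ell$th power map of $A$ does.

\begin{lem}\label{adams}
Let $Q$ be a $\pi_0E$-module without $p$-torsion. If $g\in Q[[x]]$ satisfies $g([\ell](x))=g(x)$, then $g$ is constant.
\end{lem}

\begin{proof}
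If $g_ix^i$ is the first nonzero term with $i\geq1$, then $(\ell^i-1)g_i=0$, which is impossible.
\end{proof}

Next we average over $F_j$. The orbit space $(F_j)_{h\T}$ is the fiber of $K(\Z,2)\to K(\Z/p^j,2)$. So it is again a $B\T$, and $F_j\to(F_j)_{h\T}$ is the standard map $BC_{p^j}\to B\T$. Let $\epsilon\colon\Sigma^\infty_+F_j\to\Sph$ be the collapse.

\begin{lem}\label{average}
The map $\hL(E\sma\epsilon)$ has a $\T$-equivariant $E$-linear section. There is also a $\T$-equivariant map $s\colon\hL\Sph\to\hL\Sigma^\infty_+F_j$ with $\epsilon s\simeq p^a$, for some $a$ depending on $j$, $p$ and $n$.
\end{lem}

\begin{proof}
The classes $1,x,\ldots,x^{p^{jn}-1}$ on $(F_j)_{h\T}$ define an equivariant $E$-linear map from $\hL(E\sma F_{j+})$ to a wedge of $p^{jn}$ copies of $E$ with trivial action. These classes restrict to a basis of $E^*(BC_{p^j})=E^*[[x]]/[p^j](x)$, so the map is an equivalence. Its first coordinate is $\epsilon$, which proves the first claim.

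For the second, apply ambidexterity \cite{HL} to the fibration $(F_j)_{h\T}\to B\T$. This gives an equivariant transfer $t\colon\hL\Sph\to\hL\Sigma^\infty_+F_j$. The composite $u=\epsilon t$ is an element of $(\hL\Sph)^0(B\T)$. Its image in $E^0(B\T)$ is fixed by $\Psi$, so it is constant. The constant is the cardinality of $BC_{p^j}$ in $\pi_0E$, which is $p^{j(n-1)}$ \cite[Thm 2]{Ben}.

Let $I$ be the fiber of $\hL\Sph\to E$. Then $u-p^{j(n-1)}$ lifts to $I$. Since $\hL\Sph\to E$ is descendable \cite[Prop 10.10]{Mat}, the map $I^{\sma k}\to\hL\Sph$ is null for some $k$. Hence $(u-p^{j(n-1)})^k=0$. Expanding, we find $u'$ with $uu'=p^{jk(n-1)}$, and we take $s=tu'$.
\end{proof}

\begin{cor}\label{retraction}
For any space $X$ and any finite $j$, the map $\hL(E\sma X_+)\to\hL(E\sma W_jX_+)$ has an equivariant $E$-linear retraction. There is also an equivariant map $\hL\Sigma^\infty_+W_jX\to\hL\Sigma^\infty_+X$ that restricts to $p^a$ on $X$.
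\end{cor}

\begin{proof}
The evaluation map $F_j\times W_jX\to X$ is equivariant for the diagonal action on the source. On the constant maps it is the projection. Precompose it with the two maps of Lemma \ref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $n\geq2$. We may assume that $X$ is admissible, and by Proposition \ref{translation} we may replace $\alpha$ by $\alpha_\Lambda$.

(1) Smash the first retraction of Corollary \ref{retraction} with $\Theta$ and take homotopy orbits. We see that
\[ (\Theta\sma X_+)_{h\T}\ra(\Theta\sma W_jX_+)_{h\T} \]
becomes split injective after applying $\hL(E\sma-)$. By the K\"unneth formula, and because $K(n)_*E\neq0$, it is injective on $K(n)$-homology. Pass to the colimit over $j$ and use Proposition \ref{approx}. It follows that the left-hand map $c$ of Proposition \ref{pushout} is injective on $K(n)$-homology. The boundary map of $\alpha_\Lambda$ factors through that of $c$, so it vanishes on $K(n)$-homology.

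(2) and (3). We may assume that the higher homotopy groups of $X$ are finite $p$-groups, so that $W_\infty X\simeq\Lambda X$. The spaces $W_jX$ are uniformly truncated, and $X_{h\T}$ and $(\Lambda X)_{h\T}$ have finite type. Therefore equivariant maps out of $X$ or $\Lambda X$ commute with the colimit over $j$. So the equivalence $\Lambda X\to W_\infty X$ lifts to an equivariant map $\Lambda X\to W_jX$. After increasing $j$, it restricts on $X$ to the inclusion of the constant maps. This $j$ does not depend on $R$.

By Corollary \ref{retraction}, the map $c$ of Proposition \ref{pushout} has a retraction after applying $\hL(E\sma-)$. A pushout of a split injection is a split injection, which proves (2). The same corollary gives a map $\rho'$ with $\rho'\circ\hL c\simeq p^a$. The maps $\beta\rho'$ and $p^a$ then glue to a map $\rho$ on the pushout, which proves (3).

Finally let $n=1$, with $\pi_0G$ finite. The spaces $K(A,2)$ with $A$ torsion, and $K(A,m)$ with $m\geq3$, are $K(1)$-acyclic \cite{AH}. So $BG\to B\pi_0G$ is a $K(1)$-equivalence. Thus $\alpha$, followed by $K(R[G])\to K(R[\pi_0G])$, is $K(1)$-locally the assembly map of $\pi_0G$. That map is split injective by \cite[Cor 1.3]{Mal}.
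\end{proof}

\section{Groups for which injectivity fails.}

For the sphere there is a second pushout square, whose horizontal maps point in the opposite direction from those of Proposition \ref{pushout}. It requires no hypothesis on $X$.

\begin{prop}\label{bhm}
For every connected space $X$ there is a pushout square
\[ \xymatrix{
LTC(\Sigma^\infty_+X)\ar[r]\ar[d]_-{\alpha_\Lambda} & L\Sigma\Sigma^\infty_+(X\times B\T)\ar[d]^-{c}\\
LTC(\Sigma^\infty_+\Lambda X)\ar[r] & L\Sigma\Sigma^\infty_+(\Lambda X)_{h\T}. } \]
Hence if the assembly map for $R=\Sph$ is injective on $K(n)$-homology, or $K(n)$-locally split injective, then so is this map $c$.
\end{prop}

\begin{proof}
Let $Y$ be a bounded below cyclotomic spectrum whose Frobenius lifts to $\psi\colon Y\to Y^{hC_p}$. After $p$-completion there is a natural map $TC(Y)\to\Sigma Y_{h\T}$, whose fiber is the fiber of $1-\psi\colon Y\to Y$; see \cite{BHM} and \cite[Prop IV.3.4]{NS}. So it suffices to show that $1-\psi$ is a mod $p$ equivalence on $M(X)$.

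The map $\psi$ commutes with evaluation at the basepoint, $\Lambda X\to X$. Its mapping telescope therefore fibers over $X$. The fiber is the telescope of the $p$th power map on the components of $\Omega X$ of $p$-power order. This is a connected space with homotopy groups $\pi_{i+1}X[1/p]$, so it is $\F_p$-acyclic. The constant loops give a section, which is then a mod $p$ equivalence. Thus the telescope of $\psi$ on $M(X)/p$ is contractible. So $\psi$ is locally nilpotent on $\pi_*(M(X)/p)$, and $1-\psi$ is bijective there.
\end{proof}

Comparing the two squares shows that the sphere is the universal test case for splitting.

\begin{cor}\label{criterion}
For admissible $X$ the following are equivalent.
\begin{enumerate}
\item The map $\hL\alpha$ is split injective for every $R$.
\item The map $\hL\alpha$ is split injective for $R=\Sph$.
\item The map $\hL\Sigma^\infty_+X\to\hL\Sigma^\infty_+\Lambda X$ has a $\T$-equivariant retraction.
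\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{pushout}. Given (2), Proposition \ref{bhm} gives a map $\Sigma^\infty_+(\Lambda X)_{h\T}\to\hL\Sigma^\infty_+X$ that restricts to the projection on $X\times B\T$. Its adjoint is the retraction in (3).
\end{proof}

\begin{prop}\label{necessary}
Let $G$ be any topological group. Suppose that $\alpha$ is injective on $K(n)$-homology for $R=\Sph$ and $n\geq2$, or for $R=\Q$ and $n=1$. Then every map $f\colon BC_{p^j}\to X$ that is trivial on $\pi_1$ is zero on reduced $K(n)$-homology.
\end{prop}

\begin{proof}
Let $n\geq2$. The standard map $i\colon BC_{p^j}\to B\T$ classifies a principal bundle with total space $\T/C_{p^j}$. Lifts of $i$ to $(\mc LX)_{h\T}$ are the same as maps from this total space to $X$. The lift $c\circ(f,i)$ corresponds to the composite $\T/C_{p^j}\to BC_{p^j}\to X$, which is a nullhomotopic loop. Hence $c\circ(f,i)\simeq c\circ(*,i)$. By Proposition \ref{bhm}, the maps $(f,i)$ and $(*,i)$ agree on $K(n)$-homology. Now project to $X$.

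Let $n=1$. Since $TC$ of a connective rational ring spectrum vanishes modulo $p$, the theorem of Dundas, Goodwillie and McCarthy \cite{DGM} shows that $K(\Q[G])\to K(\Q[\pi_0G])$ is a mod $p$ equivalence. Also $K(1)_*K(\Q)\neq0$. So injectivity of $\alpha$ forces $X\to B\pi_1X$ to be injective on $K(1)$-homology. The composite of $f$ with this map is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypothesis}]
The ``if'' statements follow from Theorem \ref{main}. For the converses we construct maps that violate Proposition \ref{necessary}.

Let $H$ be a compact Lie group of positive dimension. Choose a circle $\T\subset H$ and a faithful unitary representation of $H$. Let $w_1,\ldots,w_r$ be its nonzero weights on $\T$, so that $r\geq1$. The $r$th Chern class restricts to
\[ \prod_i[w_i](x)\neq0\quad\text{in }K(n)^*[[x]]. \]
For large $j$ it is still nonzero in $K(n)^*(BC_{p^j})=K(n)^*[x]/x^{p^{jn}}$. So the map $f\colon BC_{p^j}\to B\T\to BH$ is nonzero on reduced $K(n)$-homology. It is trivial on $\pi_1$, and this proves (2).

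For (1), suppose that $\pi_2X=\pi_1G$ is infinite. Take the second Postnikov section of $X$ and divide $\pi_2$ by its torsion subgroup. For a finite group $\pi$ acting on a lattice $A$ we have $H^3(\pi;A)\cong H^2(\pi;A\otimes\T)$. So the resulting space is $BH$, where $H$ is an extension of $\pi_1X$ by a torus of positive dimension. The map $X\to BH$ is a finite composite of fibrations with fibers $K(A,m)$, $m\geq2$.

The map $f$ above extends the constant loop. By Lemma \ref{lifting}, for some $j'\geq j$ the composite $BC_{p^{j'}}\to BC_{p^j}\to BH$ lifts to a map into $X$ that also extends the constant loop. This lift is trivial on $\pi_1$. The map $BC_{p^{j'}}\to BC_{p^j}$ sends $x$ to $[p^{j'-j}](x)$, so it is injective on $K(n)$-cohomology. Hence the lift is nonzero on reduced $K(n)$-homology.
\end{proof}

\section{Proof that the splitting does not extend to higher groups.}

We now show that the retraction in Corollary \ref{criterion} does not exist for higher groups. The Adams operations force any such retraction to be invariant under certain shears. Character theory at height one then turns this invariance into a statement about representations of finite groups, which we disprove.

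\subsection{Characters.}

For a $\pi$-finite space $Y$, put $\Lambda^rY=\colim_j\Map(F_j^r,Y)$. Suppose the higher homotopy groups of $Y$ are $p$-groups. Then $\Lambda^rY$ is a union of components of $\Map(\T^r,Y)$, by repeated use of Proposition \ref{approx}. The $E$-module $E^Y$ is $K(n)$-locally dualizable \cite{HL}, hence perfect \cite[Prop 10.11]{Mat}. The following theorem is due to Lurie, extending \cite{HKR} and \cite{Sta}.

\begin{thm}[{\cite{Lur}; see also \cite[\S1]{Ben}}]\label{character}
For $0\leq t<n$ there is a nonzero $K(t)$-local commutative $E$-algebra $D_t$, with an equivalence
\[ D_t\sma_EE^Y\simeq D_t^{\Lambda^{n-t}Y} \]
natural in the $\pi$-finite space $Y$. The ring $\pi_*D_0$ is faithfully flat over $\pi_*E[1/p]$.
\end{thm}

The case $t=0$ shows that $E^*(Y)[1/p]$ is even and flat over $\pi_*E[1/p]$. It also shows that $E^0(Y)[1/p]$ embeds, by restriction, in a finite product of rings $E^0(BA)[1/p]$ with $A$ a finite abelian $p$-group. So if $\ell=1+p^k$ with $k$ large, then $\Psi$ is the identity on $E^0(Y)[1/p]$.

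For $t=1$, the chromatic Nullstellensatz \cite[Thm D]{BSY} provides a map from $D_1$ to a height one Lubin--Tate theory $D$ over an algebraically closed field. The ring $D$ is a $KU$-algebra, and $\pi_0D$ is a discrete valuation ring of characteristic zero with uniformizer $p$. For a finite $p$-group $P$ with complex representation ring $R(P)$, the Atiyah completion theorem gives
\[ D^0(BP)\cong\pi_0D\otimes R(P). \]
Since $D_1^Z$ is $K(1)$-locally dualizable for $\pi$-finite $Z$, we may change base to get
\begin{equation}\label{heightone}
D\sma_EE^Y\simeq D^{\Lambda^{n-1}Y}.
\end{equation}

\subsection{Invariance under shears.}

Let $X$ be connected and $\pi$-finite, with higher homotopy groups that are $p$-groups. Write $F=BC_p$ and $W=\Map(F,X)$. Define finite groups
\[ \Gamma_0=\pi_1\Map(\T^{n-1},X)\ \subset\ \Gamma=\pi_1\Map(\T^{n-1}\times F,X), \]
based at the constant maps. For $1\leq i\leq n-1$, consider the shear $(z,w)\mapsto(z,w+z_i)$ of $\T^{n-1}\times F$. It induces an automorphism $\tau_i$ of $\Gamma$ that fixes $\Gamma_0$ pointwise.

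\begin{prop}\label{shear}
Suppose that $\hL\Sigma^\infty_+X\to\hL\Sigma^\infty_+\Lambda X$ has an equivariant retraction. Then every class in $D^0(B\Gamma_0)$ extends to a class $f\in D^0(B\Gamma)$ such that $\tau_i^*f-f$ is torsion for every $i$.
\end{prop}

\begin{proof}
Restrict the retraction to an equivariant map $r\colon\Sigma^\infty_+W\to\hL\Sigma^\infty_+X$. It induces an $E$-module map $r^*\colon E^X\to E^W$, which is a section of restriction to the constant maps. Let $m\colon F\times W\to W$ be the translation action, and let $\pr$ be the projection.

The map $m$ is equivariant when $\T$ acts on the source through $F$ alone. So $r\circ m$ extends over $F_{h\T}\times W\simeq B\T\times W$. For $y\in E^0(X)$, this extension gives a class
\[ g_y\in E^0(W)[[x]] \]
that restricts to $m^*r^*y$ and has constant term $r^*y$. The assignment $y\mapsto g_y$ is additive and commutes with $\Psi$, because it is induced by a map of $K(n)$-local spectra.

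Choose $\ell$ so that $\Psi$ is the identity on $E^0(X)[1/p]$ and $E^0(W)[1/p]$. Then $g_y([\ell](x))=g_y(x)$ modulo torsion coefficients. By Lemma \ref{adams}, all the nonconstant coefficients of $g_y$ are torsion. Since $E^0(W)$ is finitely generated over $\pi_0E$, a single power of $p$ kills them all. Therefore $(m^*-\pr^*)r^*y$ is torsion.

Now change base to $D$ and use \eqref{heightone}. We obtain a $\pi_0D$-linear section
\[ \sigma\colon D^0(\Lambda^{n-1}X)\ra D^0(\Lambda^{n-1}W) \]
of the restriction map. By flatness, its source is spanned by the image of $E^0(X)$ after inverting $p$. So $(m^*-\pr^*)\sigma$ takes torsion values in $D^0(\Lambda^{n-1}F\times\Lambda^{n-1}W)$. Restrict to the point $\pm z_i$ of $\Lambda^{n-1}F$, where $m$ is precomposition with the shear. It follows that the image of $\sigma$ is invariant under the shears, modulo torsion.

Finally, restrict to the components of the constant maps. Their maps to $B\Gamma_0$ and $B\Gamma$ are $K(1)$-equivalences, since $K(A,q)$ is $K(1)$-acyclic for finite $A$ and $q\geq2$. Given a class on $B\Gamma_0$, extend it by zero to the other components and apply $\sigma$.
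\end{proof}

\subsection{The obstruction.}

\begin{prop}\label{obstruction}
With $X$ as above, suppose that its top homotopy group is $\pi_{d+1}X$, where $d\geq1$. Suppose that this group contains a nonzero $\pi_1X$-submodule $V$ with
\[ pV=0,\qquad\dim_{\F_p}V\leq\binom{n-1}{d}. \]
Then the conclusion of Proposition \ref{shear} is false.
\end{prop}

\begin{proof}
There is a fibration $K(V,d+1)\to X\to X'$ that is surjective on homotopy groups. For each connected space $S$ it gives a homomorphism
\[ H^d(S;V)\ra\pi_1\Map(S,X), \]
natural in $S$. Conjugation by $\pi_1\Map(S,X)$ corresponds to the action on the coefficients $V$ through $\pi_1X$. If $S$ is a torus, then $\Sigma^2S_+$ is a wedge of spheres. In that case $\pi_2\Map(S,X)\to\pi_2\Map(S,X')$ is onto, and the homomorphism is injective.

Let $t_1,\ldots,t_{n-1}$ be the standard basis of $H^1(\T^{n-1};\F_p)$, and let $t_0$ generate $H^1(F;\F_p)$. We have found a normal subgroup
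\[ Z=H^d(\T^{n-1};V)=\bigoplus_{|I|=d}t_IV\ \subset\ \Gamma_0. \]
Choose linear forms $\chi_I$ that span the dual of $V$, one for each $I$. This is possible by the bound on $\dim V$. Together they define a complex character $\chi$ of $Z$, whose stabilizer $\Gamma_\chi\subset\Gamma_0$ acts trivially on $V$. Let $P$ be a Sylow $p$-subgroup of $\Gamma_\chi$. It contains $Z$ as a central subgroup.

Choose $I=\{i\}\sqcup J$ and $b\in V$ with $\chi_I(b)\neq0$. Put
\[ \omega=t_it_Jb\in Z,\qquad v=t_0t_Jb\in\Gamma. \]
Then $\chi(\omega)\neq1$. The element $v$ satisfies $v^p=1$, and it commutes with $P$ because $P$ acts trivially on $V$. The shear sends $t_0$ to $t_0+t_i$, so $\tau_i(v)=v\omega$. Consider the homomorphism
\[ h\colon P\times\Z/p\ra\Gamma,\qquad(g,k)\mapsto gv^k. \]
It satisfies $\tau_ih=h\tau$, where $\tau(g,k)=(g\omega^k,k)$.

Let $\mc I$ be the nonempty set of irreducible representations of $P$ on which $Z$ acts by $\chi$. Pick $\xi_0\in\mc I$ of least dimension, and let $y=\textup{Ind}_P^{\Gamma_0}\xi_0$. Suppose that $y$ extends to a class $f$ as in Proposition \ref{shear}. The group $\pi_0D\otimes R(P\times\Z/p)$ is torsion-free, so $h^*f$ is fixed by $\tau$. Expand it in irreducible representations:
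\[ h^*f=\sum_{\xi,\theta}a_{\xi,\theta}\,\xi\otimes\theta. \]
For $\xi\in\mc I$ we have $\tau^*(\xi\otimes\theta)=\xi\otimes\theta\theta_0$, where $\theta_0(k)=\chi(\omega)^k$ generates the character group of $\Z/p$. So $a_{\xi,\theta}$ does not depend on $\theta$. The multiplicity of $\xi$ in $y|_P$ is therefore $p\,a_{\xi,1}$, and this integer is divisible by $p$.

The dimension of each $\xi\in\mc I$ is a power of $p$, hence a multiple of $\dim\xi_0$. So the dimension of the $\chi$-isotypic part of $y|_Z$ is divisible by $p\dim\xi_0$. On the other hand, $y|_Z$ is a sum over $\Gamma_0/P$ of $\dim\xi_0$ copies of the conjugates of $\chi$. Its $\chi$-isotypic part has dimension $[\Gamma_\chi:P]\dim\xi_0$. Since $[\Gamma_\chi:P]$ is prime to $p$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conclusion}]
If the higher homotopy groups of $G$ have order prime to $p$, then $BG\to B\pi_0G$ is a mod $p$ homology equivalence. The splitting follows from \cite[Cor 1.3]{Mal}, as in the case $n=1$ of Theorem \ref{main}.

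Otherwise let $n\geq2$. By Remark \ref{localize} we may assume that the higher homotopy groups of $X$ are $p$-groups, the top one being $\pi_{d+1}X$. Let $V$ be a simple $\pi_1X$-submodule of it. By Corollary \ref{criterion} and Propositions \ref{shear} and \ref{obstruction}, the assembly map for $\Sph$ has no $K(n)$-local retraction when $\binom{n-1}{d}\geq\dim V$. Since $d\geq1$, this holds for all large $n$. If $\pi_0G$ is a $p$-group then $\dim V=1$, and it holds for all $n>d$.
\end{proof}

\begin{thebibliography}{AMMN}

\bibitem[AH]{AH} D.~W. Anderson and L.~Hodgkin, \emph{The $K$-theory of Eilenberg--MacLane complexes}, Topology \textbf{7} (1968).

\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem[Ben]{Ben} S.~Ben-Moshe, \emph{Higher semiadditivity in transchromatic homotopy theory}, arXiv:2411.00968.

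\bibitem[BCSY]{BCSY} S.~Ben-Moshe, S.~Carmeli, T.~M. Schlank and L.~Yanovski, \emph{Descent and cyclotomic redshift for chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[BHM]{BHM} M.~B\"okstedt, W.-C. Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

\bibitem[BSY]{BSY} R.~Burklund, T.~M. Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[CMM]{CMM} D.~Clausen, A.~Mathew and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[CMNN]{CMNN} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[DR]{DR} S.~K. Devalapurkar and A.~Raksit, \emph{$THH(\Z)$ and the image of $J$}, arXiv:2505.02218.

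\bibitem[DGM]{DGM} B.~I. Dundas, T.~G. Goodwillie and R.~McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[HN]{HN} L.~Hesselholt and T.~Nikolaus, \emph{Topological cyclic homology}, in Handbook of Homotopy Theory, CRC Press, 2020.

\bibitem[HKR]{HKR} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[HL]{HL} M.~J. Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[Kuhn]{Kuhn} N.~J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. \textbf{157} (2004).

\bibitem[LMMT]{LMMT} M.~Land, A.~Mathew, L.~Meier and G.~Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[LRRV]{LRRV} W.~L\"uck, H.~Reich, J.~Rognes and M.~Varisco, \emph{Assembly maps for topological cyclic homology in group algebras}, J. Reine Angew. Math. \textbf{755} (2019).

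\bibitem[Lur]{Lur} J.~Lurie, \emph{Elliptic cohomology III: Tempered cohomology}, preprint, 2019.

\bibitem[Mal]{Mal} C.~Malkiewich, \emph{Coassembly and the $K$-theory of finite groups}, Adv. Math. \textbf{307} (2017); arXiv:1503.06504.

\bibitem[Mat]{Mat} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[RW]{RW} D.~C. Ravenel and W.~S. Wilson, \emph{The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980).

\bibitem[Sta]{Sta} N.~Stapleton, \emph{Transchromatic generalized character maps}, Algebr. Geom. Topol. \textbf{13} (2013).

\end{thebibliography}

\end{document}
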